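\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[a4paper]{geometry}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\CI}{{\mathcal I}}
\newcommand{\CB}{{\mathcal B}}
\newcommand{\CK}{{\mathcal K}}
\newcommand{\CE}{{\mathcal E}}
\newcommand{\inv}{^{-1}}
\DeclareMathOperator{\range}{range}
\DeclareMathOperator{\torsion}{Torsion}
\DeclareMathOperator{\sym}{Sym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{comments}{Comments}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Finite extensions and torsion]{Finite extensions and the torsion theorem of Glasner and Host}
\author{Claude}
\date{Autonomous unpublished manuscript}


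\thanks{{\em 2020 Mathematics Subject Classification 37B05, 19D55}}

\begin{abstract}
To a factor map $p\colon(X,T)\to(Y,S)$ of Cantor minimal systems, Glasner and Host attached cohomology groups $H^n(X\mid Y)$. They proved that these groups depend only on the largest intermediate Cantor isometric extension, that they are torsion groups, and that $H^0(X\mid Y)$ is the torsion subgroup of $K_0(X)/p^*K_0(Y)$.

We give a short elementary proof. From an invariant integer valued function on a relative power of $X$ we construct directly a finite extension of $Y$ through which the function factorizes. A sum over the fibers of this extension then gives the torsion. No structure theory of minimal systems is needed, and only $Y$ has to be minimal.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Throughout this note, a \emph{system} $(X,T)$ consists of a nonempty compact metrizable zero-dimensional space $X$ and a homeomorphism $T$ of $X$. It is \emph{minimal} when all its orbits are dense, and $X$ is then finite or a Cantor set. A \emph{factor map}, or \emph{extension}, $p\colon(X,T)\to(Y,S)$ is a continuous surjection satisfying $p\circ T=S\circ p$. Background on the dimension group $K_0(X)$ of a Cantor minimal system can be found in \cite{HPS} and \cite{GPS}, and its behavior under factor maps is studied in \cite{GW} and \cite{GPS1}.

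For an extension of Cantor minimal systems, Glasner and Host \cite{GH} arranged the groups $K_0$ of the relative powers of $X$ over $Y$ into a complex, with cohomology groups $H^n(X\mid Y)$. Their main theorem \cite[Theorem~7.1]{GH} says that these groups do not change when $X$ is replaced by the largest intermediate Cantor isometric extension, that they are torsion groups, and that $H^0(X\mid Y)$ is the torsion subgroup of $K_0(X)/p^*K_0(Y)$. Our goal is a simpler proof of these three statements.

The proof in \cite{GH}, which is the only one known to us, begins with a formal reduction to invariant functions on the relative powers. We keep this reduction, and prove it in Section~\ref{sec:cohomology}. The rest of that proof has two parts. First, invariant functions are shown to factorize through an isometric extension, by means of the relative regionally proximal relation, the continuity points of $y\mapsto p\inv\{y\}$, and the description of the equicontinuous structure relation \cite[Section~7 and Appendix~D]{GH}. Second, the isometric extension is written as a skew product, its cocycle is reduced to the Mackey group, and one averages over finite quotients of this group and passes to a limit \cite[Section~6]{GH}.

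In Section~\ref{sec:finite} we replace this machinery by one construction. Given an invariant function $f$, we identify two points of a fiber when $f$ cannot tell them apart. Looking at a fiber that meets as few atoms as possible of a suitable clopen partition, we see that the quotient is a \emph{finite} isometric extension of $Y$. In Section~\ref{sec:torsion} the theorem follows by summing over its fibers. The two appendices are not used in the proof. One checks that the largest Cantor isometric extension exists, and the other shows that the minimality of $Y$ cannot be dropped.

The idea of obtaining an isometric factor by comparing the sections of an invariant subset of a relative product is old. McMahon \cite{M} did this with a relatively invariant measure (see also \cite{VW}), and an ergodic counterpart appears in Furstenberg's work \cite{F}. In our setting there are only finitely many sections in each fiber, and no measure is needed. The choice of a fiber meeting few atoms is a finite substitute for the continuity points in \cite[Lemma~7.3]{GH}. The final summation is the classical transfer \cite[Chapter~III]{B}, which is applied to a group in \cite[Theorem~6.5]{GH}.

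Beyond elementary topology, the only fact used without proof is that a short exact sequence of complexes has a natural long exact sequence in cohomology.

\section{Notation and preliminaries}

\subsection{The group $K_0$}
Let $(X,T)$ be a system. We denote by $\CC(X)$ the group of continuous functions $X\to\Z$ and put $\beta f=f\circ T-f$. The kernel and the cokernel of $\beta$ are written
$$
\CI(X)=\{f\in\CC(X)\colon f\circ T=f\}\ ,\qquad K_0(X)=\CC(X)/\beta\CC(X)\ .
$$
We recall a standard fact with its proof, as in \cite[Lemma~1.1]{GH}.

\begin{lemma}\label{lem:free}
For every system $(X,T)$, the group $K_0(X)$ is torsion free.
\end{lemma}

\begin{proof}
Suppose that $kf=\beta g$ with $k\geq1$. Then $g\circ T\equiv g\pmod k$, so the remainder $\rho$ of $g$ modulo $k$ belongs to $\CI(X)$. Hence $f=\beta\bigl((g-\rho)/k\bigr)$.
\end{proof}

\subsection{Intermediate and isometric extensions}
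From now on we fix a factor map $p\colon(X,T)\to(Y,S)$. No minimality is assumed unless it is stated.

An \emph{intermediate extension} is a factorization $X\overset r\to Z\overset q\to Y$ of $p$ into two factor maps. It lies \emph{over} a second one, $X\overset s\to W\to Y$, if $s=t\circ r$ for some factor map $t\colon Z\to W$.

\begin{definition}
A \emph{finite isometric extension} of $Y$, of \emph{degree} $|D|$, is a system of the form
$$
W=Y\times D\ ,\qquad (y,u)\mapsto(Sy,\sigma(y)u)\ ,
$$
with its projection on $Y$, where $D$ is a finite set and $\sigma$ is a continuous map from $Y$ to the symmetric group $\sym(D)$. A \emph{Cantor isometric extension} is given by the same formula with $D=G/H$ and $\sigma\colon Y\to G$ continuous, where $G$ is a finite or Cantor group and $H$ is a closed subgroup.
\end{definition}

These are the notions of \cite[Definition~6.1]{GH}. Taking $G=\sym(D)$, we see that finite isometric extensions are among the Cantor isometric ones. In particular, the largest Cantor isometric intermediate extension lies over all the finite isometric ones. We shall use no other property of it.

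\subsection{Relative powers and colorings}
For $y\in Y$ we write $F_y=p\inv\{y\}$. For $n\geq1$, the relative power
$$
X^n_p=\{(x_1,\dots,x_n)\in X^n\colon p(x_1)=\dots=p(x_n)\}
$$
is a system under the diagonal action of $T$, and we set $X^0_p=Y$. Its fiber over $y$ is $F_y^n$. For an intermediate extension $X\overset r\to Z\overset q\to Y$, the coordinatewise map $r^{\times n}\colon X^n_p\to Z^n_q$ is a factor map; for $n=0$ it is the identity of $Y$.

\begin{lemma}\label{lem:color}
Let $n\geq1$ and $f\in\CC(X^n_p)$. There exist a finite set $A$, a continuous map $c\colon X\to A$ and a function $\phi\colon A^n\to\Z$ such that
$$
f(x_1,\dots,x_n)=\phi\bigl(c(x_1),\dots,c(x_n)\bigr)\quad\text{on }X^n_p\ .
$$
For every $B\subset A$, the set $U_B=\{y\in Y\colon c(F_y)\subset B\}$ is open.
\end{lemma}

\begin{proof}
As $f$ is uniformly continuous and integer valued, we can take for $A$ a partition of $X$ into clopen sets of small enough diameter, and for $c(x)$ the atom containing $x$. The complement of $U_B$ is the compact set $p\bigl(c\inv(A\setminus B)\bigr)$.
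\end{proof}

Every open cover of $Y$ is refined by a finite clopen partition. So if continuous maps with a common target are given over the members of an open cover of $Y$, we can \emph{glue} them: over each atom of such a partition we keep one of the maps defined there. The resulting map is continuous, and on each fiber it coincides with one of the given maps.

\section{The cohomology groups of an extension}\label{sec:cohomology}

The definitions and the two propositions of this section come from \cite[Section~4]{GH}.

\subsection{An exact sequence}
For a set $F$, an integer $n\geq0$ and a function $\phi\colon F^n\to\Z$, let
$$
\partial\phi(a_1,\dots,a_{n+1})=\sum_{j=1}^{n+1}(-1)^{j+1}\phi(a_1,\dots,a_{j-1},a_{j+1},\dots,a_{n+1})\ .
$$
Here $F^0$ is a single point. We have $\partial\partial=0$. For $n\geq1$ and $a\in F$, let $\phi_a=\phi(a,\cdot)$, a function on $F^{n-1}$. Separating the first term of the sum gives $(\partial\phi)_a=\phi-\partial(\phi_a)$, and therefore
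\begin{equation}\label{eq:cone}
\text{if }\partial\phi=0\ ,\text{ then }\partial(\phi_a)=\phi\text{ for every }a\in F\ .
\end{equation}

Applied in each fiber, $\partial$ defines homomorphisms $\partial\colon\CC(X^n_p)\to\CC(X^{n+1}_p)$ that commute with $\beta$. For $n=0$ this is the map $p^*\colon f\mapsto f\circ p$.

\begin{proposition}\label{prop:exact}
The sequence $0\to\CC(Y)\overset\partial\to\CC(X)\overset\partial\to\CC(X^2_p)\overset\partial\to\cdots$ is exact.
\end{proposition}

\begin{proof}
The map $p^*$ is injective because $p$ is onto. Let $n\geq1$, let $f\in\CC(X^n_p)$ satisfy $\partial f=0$, and take $c$ and $\phi$ as in Lemma~\ref{lem:color}. Given $y\in Y$, put $B=c(F_y)$ and pick $b\in B$. Since $\partial f=0$ on $F_y^{n+1}$, we have $\partial\phi=0$ on $B^{n+1}$, and so $\partial(\phi_b)=\phi$ on $B^n$ by~\eqref{eq:cone}. Thus the continuous function $g=\phi_b\circ c^{\times(n-1)}$ on $X^{n-1}_p$, which is a constant if $n=1$, satisfies $\partial g=f$ over the neighborhood $U_B$ of $y$. As $\partial$ acts fiber by fiber, gluing these functions gives a solution over all of $Y$.
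\end{proof}

\subsection{Reduction to invariant functions}
Since $\partial$ commutes with $\beta$, the groups
$$
\CI(X^m_p)\ ,\qquad\CC(X^m_p)\ ,\qquad\beta\CC(X^m_p)\ ,\qquad K_0(X^m_p)\qquad(m\geq0)
$$
form four complexes, which we call $\CI_p$, $\CC_p$, $\CB_p$ and $\CK_p$. We write $h^m$ for the cohomology of a complex in degree $m$, and $\partial_m^*\colon K_0(X^m_p)\to K_0(X^{m+1}_p)$ for the differential of $\CK_p$.

\begin{definition}
For $n\geq0$, the $n$-th cohomology group of the extension $p$ is
$$
H^n(X\mid Y)=h^{n+1}(\CK_p)=\ker(\partial^*_{n+1})/\range(\partial^*_n)\ .
$$
When $Y$ is a single point it is written $H^n(X)$.
\end{definition}

\begin{proposition}\label{prop:invariant}
For every $n\geq0$ there is an isomorphism
$$
H^n(X\mid Y)\cong h^{n+3}(\CI_p)\ .
$$
It is compatible with the maps induced by any intermediate extension $X\overset r\to Z\overset q\to Y$.
\end{proposition}

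\begin{proof}
Consider the short exact sequences of complexes
$$
0\to\CB_p\to\CC_p\to\CK_p\to0\qquad\text{and}\qquad 0\to\CI_p\to\CC_p\overset\beta\to\CB_p\to0\ .
$$
By Proposition~\ref{prop:exact} the cohomology of $\CC_p$ vanishes, so the connecting homomorphisms
$$
h^{n+1}(\CK_p)\to h^{n+2}(\CB_p)\to h^{n+3}(\CI_p)
$$
are isomorphisms. The maps $f\mapsto f\circ r^{\times m}$ commute with $\partial$ and $\beta$. They therefore define morphisms from the two sequences for $q$ to the two sequences for $p$, and the last assertion is the naturality of connecting homomorphisms.
\end{proof}

\section{Invariant functions and finite extensions}\label{sec:finite}

\begin{definition}
Let $F$ be a set and $\phi\colon F^n\to\Z$ a function, with $n\geq1$. Two points $a,a'\in F$ are \emph{equivalent for $\phi$} if
$$
\phi(a_1,\dots,a_{j-1},a,a_{j+1},\dots,a_n)=\phi(a_1,\dots,a_{j-1},a',a_{j+1},\dots,a_n)
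$$
for every $j$ and every choice of the other coordinates in $F$.
\end{definition}

This is an equivalence relation. If a map $c\colon F'\to F$ is \emph{onto}, then two points of $F'$ are equivalent for $\phi\circ c^{\times n}$ exactly when their images are equivalent for $\phi$.

\begin{proposition}\label{prop:finite}
Assume that $(Y,S)$ is minimal. Let $n\geq1$ and $f\in\CI(X^n_p)$. There exist a finite isometric intermediate extension $X\overset s\to W\overset\pi\to Y$ and a function $\tilde f\in\CI(W^n_\pi)$ with $f=\tilde f\circ s^{\times n}$.
\end{proposition}

\begin{proof}
Write $x\sim x'$ if $x$ and $x'$ lie in the same fiber $F_y$ and are equivalent for the restriction of $f$ to $F_y^n$. Since $f$ is invariant and $T$ maps $F_y$ bijectively onto $F_{Sy}$, we have $x\sim x'$ if and only if $Tx\sim Tx'$.

Take $c$ and $\phi$ as in Lemma~\ref{lem:color}. Among the sets $c(F_y)$, $y\in Y$, choose one with the fewest elements and call it $B$. The open set $U=U_B$ is nonempty, and by the choice of $B$,
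$$
c(F_y)=B\quad\text{for every }y\in U\ .
$$
Let $D$ be the finite set of equivalence classes for the restriction of $\phi$ to $B^n$. For $x\in p\inv(U)$, let $\ell(x)\in D$ be the class of $c(x)$. The map $\ell$ is continuous. For every $y\in U$, as $c\colon F_y\to B$ is onto, we have:
\begin{itemize}
\item[$(*)$] \emph{$\ell$ maps $F_y$ onto $D$, and two points $x,x'\in F_y$ satisfy $\ell(x)=\ell(x')$ if and only if $x\sim x'$.}
\end{itemize}
By the invariance of $\sim$, for each $k\in\Z$ the map $\ell\circ T^{-k}$ has property $(*)$ at every point of $S^kU$. These open sets cover $Y$ by minimality. Gluing, we obtain a continuous map $X\to D$, again denoted by $\ell$, that has property $(*)$ at every $y\in Y$.

Let $W=Y\times D$, let $\pi$ be the first projection, and let $s=(p,\ell)\colon X\to W$. By $(*)$, the map $s$ is a continuous surjection whose fibers are the classes of $\sim$. Hence $T$ induces a homeomorphism of $W$. It sends $\{y\}\times D$ bijectively onto $\{Sy\}\times D$, and so has the form $(y,u)\mapsto(Sy,\sigma(y)u)$ with $\sigma\colon Y\to\sym(D)$ continuous. Thus $W$ is a finite isometric intermediate extension.

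Finally, if $(x_1,\dots,x_n)\in X^n_p$ and $x_i\sim x'_i$ for all $i$, then changing one coordinate at a time gives $f(x_1,\dots,x_n)=f(x'_1,\dots,x'_n)$. So $f=\tilde f\circ s^{\times n}$ for some function $\tilde f$. It is continuous and invariant because $s^{\times n}$ is a factor map of compact systems.
\end{proof}

\section{The torsion theorem}\label{sec:torsion}

The following statement contains \cite[Theorem~7.1 and Remark~7.5]{GH}, where $X$ is also assumed to be minimal.

\begin{theorem}\label{th:main}
Let $p\colon(X,T)\to(Y,S)$ be a factor map, with $(Y,S)$ minimal. Let $X\overset r\to Z\overset q\to Y$ be any intermediate extension lying over all the finite isometric ones; for instance, when $X$ is minimal, the largest Cantor isometric intermediate extension. Then for every $n\geq0$:
\begin{enumerate}
\item\label{it:one}
The map $r$ induces an isomorphism $H^n(Z\mid Y)\cong H^n(X\mid Y)$.
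\item\label{it:two}
$H^n(X\mid Y)$ is a torsion group. More precisely, each of its elements is annihilated by the degree of some finite isometric intermediate extension.
\item\label{it:three}
$H^n(X\mid Y)$ is the torsion subgroup of $K_0(X^{n+1}_p)/\range(\partial_n^*)$. In particular,
$$
H^0(X\mid Y)=\torsion\Bigl(\frac{K_0(X)}{p^*K_0(Y)}\Bigr)\ .
$$
\end{enumerate}
When $Y$ is a single point, this reads $H^0(X)=\torsion(K_0(X)/\Z)$, where $\Z$ stands for the classes of the constant functions.
\end{theorem}

\begin{proof}
\eqref{it:one} By Proposition~\ref{prop:invariant}, it is enough to see that for every $m\geq1$ the map $g\mapsto g\circ r^{\times m}$ is a bijection from $\CI(Z^m_q)$ to $\CI(X^m_p)$. It is injective because $r^{\times m}$ is onto. Given $f\in\CI(X^m_p)$, write $f=\tilde f\circ s^{\times m}$ as in Proposition~\ref{prop:finite}. By hypothesis $s=t\circ r$ for some factor map $t\colon Z\to W$, and $f$ is the image of $\tilde f\circ t^{\times m}\in\CI(Z^m_q)$.

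\medskip\noindent
\eqref{it:two} Put $m=n+2$. By Proposition~\ref{prop:invariant}, an element of $H^n(X\mid Y)$ is represented by a function $f\in\CI(X^{m+1}_p)$ with $\partial f=0$. Write $f=\tilde f\circ s^{\times(m+1)}$ as in Proposition~\ref{prop:finite}, with $W=Y\times D$. Then $\partial\tilde f=0$, because $s^{\times(m+2)}$ is onto. We identify $W^k_\pi$ with $Y\times D^k$ and define $g\in\CC(W^m_\pi)$ by
$$
g(y,u_1,\dots,u_m)=\sum_{u\in D}\tilde f(y,u,u_1,\dots,u_m)\ .
$$
This function is invariant, since $\tilde f$ is invariant and $\sigma(y)$ permutes $D$. Applying \eqref{eq:cone} to each term, in each fiber, we get $\partial g=|D|\,\tilde f$. Therefore
$$
|D|\,f=\partial(g\circ s^{\times m})\quad\text{with}\quad g\circ s^{\times m}\in\CI(X^m_p)\ ,
$$
and $|D|$ annihilates the class of $f$.

\medskip\noindent
\eqref{it:three} By definition, $H^n(X\mid Y)$ is the kernel of the homomorphism
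$$
K_0(X^{n+1}_p)/\range(\partial^*_n)\longrightarrow K_0(X^{n+2}_p)
$$
induced by $\partial^*_{n+1}$. The target is torsion free by Lemma~\ref{lem:free}, so this kernel contains all the torsion elements. By~\eqref{it:two} it contains nothing else.
\end{proof}

\begin{comments}
Suppose that the only nonempty clopen invariant subset of $X^2_p$ is $X^2_p$ itself. For a finite isometric intermediate extension $X\overset s\to W\to Y$, the set $\{(x,x')\colon s(x)=s(x')\}$ is such a subset, so the degree is $1$. By part~\eqref{it:two}, all the groups $H^n(X\mid Y)$ vanish. This applies to proximal extensions of minimal systems, and to those for which $X^2_p$ has a dense orbit. Compare \cite[Theorem~5.2]{GH}.
\end{comments}

\appendix

\section{The largest Cantor isometric extension}

The statement of \cite[Theorem~7.1]{GH} presupposes that this extension exists. We show that its existence also follows from the construction of Section~\ref{sec:finite}.

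\begin{proposition}
If $(X,T)$ is minimal, then some Cantor isometric intermediate extension lies over all the others.
\end{proposition}

\begin{proof}
Let $\CE$ be the family of invariant equivalence relations on $X$ that are clopen subsets of $X^2_p$. Every finite isometric intermediate extension is of the form $X/E$ with $E\in\CE$. Conversely, if $E\in\CE$ and $f=1_E$, then the relation $\sim$ in the proof of Proposition~\ref{prop:finite} is $E$, and so $X/E$ is a finite isometric extension of $Y$.

The family $\CE$ is countable and closed under finite intersections. Choose $X^2_p=E_0\supset E_1\supset\cdots$ in $\CE$ so that each member of $\CE$ contains some $E_j$. Put $W_j=X/E_j$ and $Z=\varprojlim W_j$. Then $Z$ is an intermediate extension lying over all the finite isometric ones.

Each $W_j$ is minimal, and $E_{j+1}$ is clopen in $E_j$, which is the relative square of $X$ over $W_j$. The first paragraph, with $W_j$ in place of $Y$, shows that $W_{j+1}=W_j\times D_{j+1}$ is a finite isometric extension of $W_j$. Hence $Z=Y\times K$ with $K=\prod_{j\geq1}D_j$. Let $G$ be the group of homeomorphisms of $K$ that induce a permutation of $D_1\times\dots\times D_j$ for every $j$. It is an inverse limit of a sequence of finite groups and acts transitively on $K$. The transformation of $Z$ is $(y,u)\mapsto(Sy,\sigma(y)u)$ with $\sigma(y)\in G$, and $\sigma$ is continuous because each of the induced permutations is locally constant in $y$. Thus $Z$ is a Cantor isometric extension.

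Finally, any Cantor isometric intermediate extension $Y\times G'/H'$ is the inverse limit of the finite isometric extensions $Y\times G'/NH'$, where $N$ runs over the open normal subgroups of $G'$. Since $Z$ lies over each of them, it lies over their limit.
\end{proof}

\section{An example: a base that is not minimal}

Fix $n\geq0$ and let $k=n+4$. For $1\leq i\leq k$, let $Y_i\subset\{1,\dots,k\}^\Z$ consist of the sequences that omit the letter $i$. Let $Y$ be the union of the sets $Y_i$ and $X$ their disjoint union, both with the shift, and let $p\colon X\to Y$ be the obvious map.

For $m\geq1$, the system $X^m_p$ is the disjoint union of the sets $Y_{i_1}\cap\dots\cap Y_{i_m}$, indexed by all $m$-tuples of letters. Such a set is empty if every letter occurs in the tuple. Otherwise it is a full shift, and its continuous invariant functions are constant. So $\CI(X^m_p)$ is the group of ordered $(m-1)$-cochains of the boundary of the simplex with $k$ vertices, and $\partial$ is the simplicial coboundary. This boundary is a sphere of dimension $n+2$. Proposition~\ref{prop:invariant}, which does not use minimality, gives
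$$
H^n(X\mid Y)\cong H^{n+2}(\mathbb S^{n+2};\Z)=\Z\ .
$$
Thus Theorem~\ref{th:main} fails in every degree if $Y$ is not assumed to be minimal.

\end{document}
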